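\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{framed}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\fro}[1]{\|#1\|_F}
\newcommand{\op}[1]{\|#1\|}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\SYM}{\mathrm{SYM}}
\newcommand{\LIN}{\mathrm{LIN}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Matrix Multiplication Reductions over the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

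\begin{document}
\maketitle

\begin{abstract}
We give unconditional worst-case to average-case reductions for approximate multiplication of real matrices. The starting point is an algorithm that runs in time $T$ and whose output has correlation $\delta$ with the product of two Gaussian matrices. The goal is to approximate $AB$ to Frobenius error $\eps\fro{A}\fro{B}/\sqrt n$ for \emph{all} $n\times n$ inputs $A,B$.
\begin{description}
\item[Algorithms of low degree]
If the algorithm computes polynomials of degree $d$, for instance if it is bilinear, we reach this goal in time $\tO(d^4T/(\delta\eps)^2)$, up to an additional error $\eps\fro{AB}$.

\item[Arbitrary algorithms]
Our main result is a black-box reduction for every algorithm. If $T/\delta^2$ is polynomially smaller than the cost of exact multiplication, then so is the cost of worst-case approximation. In particular, beating the speed--accuracy tradeoff of sketching by a polynomial factor at a single point, on Gaussian inputs, beats it along the whole curve on all inputs. At the level of polynomial savings, this answers a question of Uffenheimer and Weinstein.

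\item[Algorithms that only guess signs]
The same savings follow from guessing the signs of $51\%$ of the entries of a product of Gaussian, or uniformly random $\pm1$, matrices.
\end{description}
\end{abstract}

\section{Introduction}

There are two ways to speed up the multiplication of $n\times n$ real matrices. Exact algorithms, beginning with Strassen's~\cite{Str69}, lower the exponent, and the best current bound is $\omega\le 9/4$~\cite{OAI26,ABZ26}. Approximate algorithms give up accuracy. By sampling or sketching~\cite{DKM06,Sar06,Pag13}, one can find in time $\tO(n^2r)$ a matrix $C$ with
\begin{equation}\label{eq:sketch}
\fro{C-AB}^2\le \fro{A}^2\fro{B}^2/r .
\end{equation}
Without fast exact multiplication as a subroutine, no polynomial improvement of this tradeoff is known. Gaussian matrices are the hardest inputs known for it. For them, \eqref{eq:sketch} beats the all-zero output only when $r$ reaches $n$.

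Gola, Shinkar and Singh~\cite{GSS24} asked whether an algorithm that is slightly better than trivial on random matrices can be converted into one that works on all matrices. Over finite fields the answer is now known to be yes~\cite{HS25a,HS25b,SS25,CMS26}. Uffenheimer and Weinstein~\cite[Section~3]{UW26} posed the real version: are Gaussian (or $\pm1$) matrices the hardest case for approximate multiplication?

The reductions over finite fields hide the input by adding a uniform mask, and this step has no useful real counterpart. A Gaussian mask has Frobenius norm about $n$ but hides only shifts of norm $O(1)$, and the error of an approximate algorithm erases such a shift. Rotating the input does not hide its singular values. Moreover, a fully random rotation is itself a matrix product.

We write $\ip{X,Y}=\tr(X^TY)$, and call a matrix \emph{Gaussian} if its entries are independent standard normals. Independent $s\times s$ Gaussian matrices $G,H$ satisfy $\E\fro{GH}^2=s^3$.

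\begin{definition}\label{def:cor}
An algorithm $\ALG$ has \emph{correlation at least $\delta$ at size $s$} if, for independent $s\times s$ Gaussian matrices $G,H$, the number $\sigma^2=\E\fro{\ALG(G,H)}^2$ is positive and finite, and
\[
\E\ip{\ALG(G,H),GH}\ge \delta\,\sigma s^{3/2}.
\]
For $A,B\in\R^{n\times n}$, a matrix $C$ is an \emph{$\eps$-approximation} of $AB$ if $\fro{C-AB}\le\eps\fro{A}\fro{B}/\sqrt n$.
\end{definition}

Mean squared error at most $(1-\delta^2)s^3$ implies correlation at least $\delta$. On Gaussian inputs, an $\eps$-approximation has relative error about $\eps$. Throughout, $\delta,\eps\in(0,1]$, the running time of $\ALG$ is at most $T(s)$ with $T(s)\ge s^2$, and $\tO$ hides factors polylogarithmic in $n/(\delta\eps)$.

\paragraph{Algorithms of low degree:}
We say that $\ALG$ has \emph{degree $d$} if, for each fixing of its coins, each output entry is a polynomial of degree at most $d$ in the input entries. For such algorithms we lose nothing in the exponent.

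\begin{theorem}\label{thm:lowdeg}
Let $n$ be a power of two, and let $\ALG$ have degree $d$ and correlation at least $\delta$ at size $n$. There is an algorithm running in time $\tO(d^4T(n)/(\delta\eps)^2)$ whose output $C$ satisfies, for all $A,B\in\R^{n\times n}$,
\[
\Pr\Big[\fro{C-AB}\le \eps\big(\fro{A}\fro{B}/\sqrt n+\fro{AB}\big)\Big]\ge 1-1/n .
\]
\end{theorem}

\paragraph{Arbitrary algorithms:}
A general algorithm may round, branch, or test its input and refuse anything that does not look Gaussian. Our main theorem covers all of these. Fix $w\in(2,3]$ such that $s\times s$ matrices can be multiplied exactly in time $O(s^w)$. One may take any $w>9/4$, or take $w=3$ to avoid fast multiplication altogether.

\begin{theorem}\label{thm:main}
Let $s\le n$ with $s$ a power of two, and let $\ALG$ be any algorithm with correlation at least $\delta$ at size $s$. There is an algorithm, using $\ALG$ as a black box, that runs in time
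\[
\tO\left(\Big(\frac ns\Big)^3\frac{T(s)}{(\delta\eps)^2}+\Big(\frac ns\Big)^2s^w\right)
\]
and, for all $A,B\in\R^{n\times n}$, outputs an $\eps$-approximation of $AB$ with probability at least $1-1/n$.
\end{theorem}

There are $(n/s)^3$ products of $s\times s$ blocks, but exact arithmetic is paid for only once per block. Balancing the two terms gives the following.

\begin{corollary}\label{cor:tradeoff}
Suppose that at every power of two $s$, $\ALG$ has correlation at least $\delta(s)$, where $T(s)/\delta(s)^2=O(s^\tau)$ and $2\le\tau<w$. Put
\[
\tau'=w-\frac{(w-2)(w-\tau)}{1+w-\tau}<w .
\]
Then for all $A,B\in\R^{n\times n}$ and all $1\le r\le n$, the bound \eqref{eq:sketch} can be achieved in time $\tO(n^2r^{\tau'-2})$ with probability at least $1-1/n$.
\end{corollary}

For example, keeping $r$ of the $s$ terms of each inner product gives $T=O(s^2r)$ and $\delta^2=r/s$, so $\tau=3$ for every $r$. Suppose some algorithm improves the ratio $T/\delta^2$ by a factor $s^{\eta}$ on Gaussian inputs. With $w=3$, the corollary achieves \eqref{eq:sketch} on all inputs in time $\tO(n^2r^{1-\eta/(1+\eta)})$.

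\paragraph{Algorithms that only guess signs:}
The closest real analogue of the $51\%$ agreement studied in~\cite{GSS24} is to predict one bit of each entry. Guessing signs need not produce any correlation with the product, since the guesses may be right on small entries and wrong on large ones. It suffices nevertheless.

\begin{theorem}\label{thm:sign}
Let $s\le n$ with $s$ a power of two. Let $G,H$ be independent $s\times s$ matrices, either both Gaussian or both uniform over $\{\pm1\}^{s\times s}$. Suppose that $\ALG$ outputs a $\pm1$ matrix and
\[
\Pr_{G,H,i,k}\big[\ALG(G,H)_{ik}\cdot(GH)_{ik}>0\big]\ge 1/2+\delta .
\]
Then for all $A,B\in\R^{n\times n}$, an $\eps$-approximation of $AB$ can be computed with probability at least $1-1/n$ in time $\poly(1/\delta)\cdot\tO\big((n/s)^3T(s)/\eps^2+(n/s)^2s^w\big)$.
\end{theorem}

\begin{corollary}\label{cor:equiv}
Consider the following tasks, for $n$ a large power of two:
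\begin{enumerate}
\item[(a)] achieving correlation $0.01$ on Gaussian matrices;
\item[(b)] guessing $51\%$ of the signs for Gaussian matrices, or for random $\pm1$ matrices;
\item[(c)] computing a $0.1$-approximation on all inputs with probability at least $1-1/n$.
\end{enumerate}
If one of them can be done in time $O(n^{w-\eta})$ for some $\eta>0$, then each of them can, for some $\eta>0$.
\end{corollary}

\begin{remark}
Some comments on the scope of these results.
\begin{enumerate}
\item We work in the real RAM, with unit-cost arithmetic, comparisons, square roots, and sampling of uniform and normal variables. The reductions are uniform. They are told $\delta$, and Theorem~\ref{thm:lowdeg} is also told $d$.

\item For arbitrary algorithms we obtain the exponent $\tau'$, which is larger than $\tau$. We prove equality of exponents only in the setting of Theorem~\ref{thm:lowdeg}.

\item Theorem~\ref{thm:main} also applies to an algorithm that is correlated with the product of random $\pm1$ matrices. Indeed, $\E[G\mid\sgn G]=\sqrt{2/\pi}\,\sgn G$, so running it on $(\sgn G,\sgn H)$ retains a $2/\pi$ fraction of the correlation.

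\item The input norms in the error bound cannot be dropped without solving the problem to arbitrary precision. Suppose an algorithm has $\E\fro{C-AB}^2\le(1-\gamma)\fro{AB}^2$ on all inputs of size $2n$. The residual $AB-C$ is the product of $(A\;\;C)$ and $\binom{B}{-I}$. Applying the algorithm to the residual $t$ times leaves expected squared error at most $(1-\gamma)^t\fro{AB}^2$.
\end{enumerate}
\end{remark}

\subsection{Related work}

Asadi, Golovnev, Gur and Shinkar~\cite{AGGS22} and Hirahara and Shimizu~\cite{HS23} treated algorithms over finite fields that are entirely correct on a small fraction of inputs. Gola, Shinkar and Singh~\cite{GSS24} allowed errors in the entries, and left open the case of low agreement with two-sided error. That case was settled in~\cite{HS25a,HS25b,SS25}. Couteau, Melissaris and Sajith~\cite{CMS26} handle agreement $1/q+\delta$ over every $\mathbb F_q$ with overhead $\tO(1/\delta^2)$, and Hirahara and Shimizu~\cite{HS26} extend this line of work to binary matrices multiplied over the integers. These reductions start from entries that are exactly right, whereas we may never see a single correct value. Vaikuntanathan and Zamir~\cite{VZ26} obtain reductions from trapdoored matrices, under cryptographic assumptions.

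Over the reals, Ordentlich and Polyanskiy~\cite{OP24} study the number of bits to which the factors can be compressed. They prove a lower bound for Gaussian inputs and use random rotations to design a scheme for all inputs. Uffenheimer and Weinstein~\cite{UW26} use fast rotations for approximate multiplication, and explain why those alone do not give a reduction. We know of no earlier unconditional reduction from worst-case approximation to an arbitrary algorithm for Gaussian inputs.

Several of our tools come from elsewhere. The identity with four calls is the self-correction of Blum, Luby and Rubinfeld~\cite{BLR93}, as used in~\cite{GSS24}. Isolating the linear part of a function by a signed combination of noise operators goes back to Pisier~\cite{Pis80}. Adding noise with a complementary covariance is the idea behind Peikert's sampler~\cite{Pei10}. Randomized Hadamard transforms are due to Ailon and Chazelle~\cite{AC09}, and the treatment of signs uses Stein's equation~\cite{Ste72}. The balancing of block sizes resembles the subcubic equivalences of Vassilevska Williams and Williams~\cite{VW18}.

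\subsection{Open problems}

\paragraph{Removing the loss in the exponent:}
Can $\tau'$ be replaced by $\tau$ in Corollary~\ref{cor:tradeoff}? Our queries are exactly Gaussian, and we do not know how to produce them without exact products of the same size.

\paragraph{From approximate to exact:}
Does an $n^{2+o(1)}$ time algorithm for $0.1$-approximation imply an $n^{2+o(1)}$ time algorithm for exact multiplication?

\section{Preliminaries}

We write $\op{M}$ for the operator norm. The letter $c$ denotes a sufficiently large absolute constant, which may differ between statements. Inverses, Cholesky factorizations of positive definite matrices, and maximal independent sets of columns of $s\times s$ matrices can all be computed in time $O(s^w)$~\cite{BH74,IMH82}. For $n$ a power of two, $W$ is the orthogonal Walsh--Hadamard matrix, whose entries are $\pm n^{-1/2}$. It can be applied to a vector in time $O(n\log n)$.

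It is enough to prove our guarantees with constant probability.

\begin{claim}\label{claim:boost}
Suppose an algorithm outputs $C$ with $\fro{C-AB}\le\rho$ with probability at least $2/3$. Then $O(\log(1/\beta))$ runs, and the distances between their outputs, suffice to get error $3\rho$ with probability at least $1-\beta$.
\end{claim}

\begin{proof}
With probability $1-\beta$, more than half of the outputs are within $\rho$ of $AB$. Return the output at the center of the smallest ball that contains more than half of the outputs. This ball has radius at most $2\rho$ and contains a good output.
\end{proof}

\subsection{Probabilistic tools}

We use the following standard facts.

\begin{lemma}[\cite{DS01}]\label{lem:sv}
For an $s\times m$ Gaussian matrix with $m\le s$, each of the bounds $\sigma_{\max}\le\sqrt s+\sqrt m+t$ and $\sigma_{\min}\ge\sqrt s-\sqrt m-t$ fails with probability at most $e^{-t^2/2}$.
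\end{lemma}

\begin{lemma}[{\cite[Theorem~1.5]{Tro12}}]\label{lem:tropp}
Let $M_j$ be fixed $d_1\times d_2$ matrices, let $\xi_j$ be independent uniform signs, and let $v=\max\{\op{\sum_jM_jM_j^T},\op{\sum_jM_j^TM_j}\}$. Then $\Pr[\op{\sum_j\xi_jM_j}\ge t]\le(d_1+d_2)e^{-t^2/(2v)}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~10.6]{HMT11}}]\label{lem:hmt}
Let $A\in\R^{n\times n}$ and $2\le s\le n/2$. Let $\Omega$ be an $n\times2s$ Gaussian matrix, and let $\Pi$ be the orthogonal projection onto the range of $A\Omega$. Then $\E\op{(I-\Pi)A}\le7\fro{A}/\sqrt s$.
\end{lemma}

This is the cited theorem with target rank and oversampling both equal to $s$, together with $\sigma_{s+1}(A)\le\fro{A}/\sqrt s$.

We also need the Hermite expansion; see~\cite[Chapter~11]{OD14}. A square-integrable, matrix-valued function $f$ of independent Gaussian matrices $G,H$ is an orthogonal sum $f=\sum_{a,b\ge0}f_{a,b}$, where $f_{a,b}$ has Hermite degree $a$ in $G$ and $b$ in $H$. For $|x|,|y|<1$ and fresh Gaussian matrices $N,N'$,
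\begin{equation}\label{eq:mehler}
\E_{N,N'}\,f\big(xG+\sqrt{1-x^2}\,N,\;yH+\sqrt{1-y^2}\,N'\big)=\sum_{a,b}x^ay^bf_{a,b}(G,H).
\end{equation}
If $f$ is a polynomial, then summing over all entries $g$ of $G$ and $h$ of $H$,
\begin{equation}\label{eq:grad}
\sum_{g,h}\E\fro{\partial_g\partial_hf}^2=\sum_{a,b}ab\,\E\fro{f_{a,b}}^2 .
\end{equation}
Finally, for a uniform sign vector $u$ and any square matrix $M$,
\begin{equation}\label{eq:hutch}
\E\,u^TMu=\tr M,\qquad \E(u^TMu)^2\le(\tr M)^2+2\fro{M}^2 .
\end{equation}

\subsection{Symmetrizing and calibrating the algorithm}

Let $\ALG$ have correlation at least $\delta$ at size $s$. With $\sigma$ as in Definition~\ref{def:cor}, put
\begin{equation}\label{eq:mu}
\mu=\frac{\E\ip{\ALG(G,H),GH}}{s^3},\qquad\text{so that}\qquad\frac{\sigma^2}{\mu^2}\le\frac{s^3}{\delta^2}.
\end{equation}
Define a randomized algorithm
\[
\SYM(G,H)=P_1^T\,\ALG\big(P_1GP_2^T,\;P_2HP_3^T\big)\,P_3,
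\]
where $P_1,P_2,P_3$ are independent uniform signed permutation matrices. It runs in time $O(T(s))$.

\begin{claim}\label{claim:sym}
We have $\E\fro{\SYM(G,H)}^2=\sigma^2$. Moreover, $\E[\SYM(G,H)_{ik}\,G_{i'j}\,H_{j'k'}]$ equals $\mu$ if $(i,j,k)=(i',j',k')$, and equals $0$ otherwise.
\end{claim}

\begin{proof}
The matrices $G'=P_1GP_2^T$ and $H'=P_2HP_3^T$ are independent Gaussian matrices, and are independent of $P_1,P_2,P_3$. This gives the first statement. Let $C'=\ALG(G',H')$, and write
\[
\SYM(G,H)=P_1^TC'P_3,\qquad G=P_1^TG'P_2,\qquad H=P_2^TH'P_3 .
\]
For a uniform signed permutation matrix $P$, the expectation $\E[P_{ai}P_{a'i'}]$ is $1/s$ if $(a,i)=(a',i')$ and $0$ otherwise. So the expectation in the claim vanishes unless the indices match. In that case it equals $s^{-3}\sum_{a,b,e}\E[C'_{ae}G'_{ab}H'_{be}]=\mu$.
\end{proof}

The reductions need the scale $\mu$, which they can estimate.

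\begin{claim}\label{claim:calibrate}
Let $0<\eta\le1/2$ and $s\ge c\log(1/(\delta\eta))$. In time $O(T(s)/(\delta\eta)^2)$ one can compute $\hat\mu$ such that $|\mu/\hat\mu-1|\le\eta$ with probability at least $0.99$.
\end{claim}

\begin{proof}
Sample $G,H$ and a sign vector $u$. Let $C=\ALG(G,H)$ and $Y=(Cu)^TG(Hu)$. Then $\E Y=\mu s^3$. Let $\hat\mu s^3$ be the mean of $O(1/(\delta\eta)^2)$ independent copies of $Y$.

Let $\mathcal E$ be the event $\op G,\op H\le3\sqrt s$. It fails with probability at most $2e^{-s/2}$ by Lemma~\ref{lem:sv}, so it holds in all the samples with probability at least $0.999$. On $\mathcal E$ we have $\fro{GH}^2\le81s^3$. By \eqref{eq:hutch} and \eqref{eq:mu},
\[
\E[Y^2\mathbf 1_{\mathcal E}]\le3\cdot81s^3\sigma^2\le243(\mu s^3)^2/\delta^2 .
\]
Since $\E\fro{GH}^4\le9s^8$, H\"older's inequality gives
\[
|\E[Y\mathbf 1_{\mathcal E^c}]|\le\E\big[\fro C\fro{GH}\mathbf 1_{\mathcal E^c}\big]\le3\sigma s^2e^{-s/8}\le(\eta/4)\mu s^3 .
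\]
Chebyshev's inequality for the copies of $Y\mathbf 1_{\mathcal E}$ now gives $|\hat\mu/\mu-1|\le\eta/2$ with probability at least $0.99$. This implies the claim.
\end{proof}

\section{Algorithms of Low Degree}

This section proves Theorem~\ref{thm:lowdeg}. We differentiate the algorithm at a Gaussian point, in the direction of the worst-case input. The variance is controlled by the following lemma.

\begin{lemma}\label{lem:twirl}
Let $n\ge2$, and let $\psi(A,B)=\sum\psi_{ijj'k}A_{ij}B_{j'k}$ be a bilinear form on $n\times n$ matrices. Put $X=A^TA$, $Y=BB^T$ and $\Lambda=\sum_jX_{jj}Y_{jj}$. For independent uniform signed permutation matrices $P_1,P_2,P_3$,
\[
\E\,\psi(P_1AP_2^T,P_2BP_3^T)^2\le\frac{\sum\psi_{ijj'k}^2}{n^3}\left(\frac{2\fro A^2\fro B^2}{n}+\fro{AB}^2+2\Lambda\right).
\]
\end{lemma}

\begin{proof}
Let $\widetilde X=P_2XP_2^T$ and $\widetilde Y=P_2YP_2^T$. Averaging over $P_1$ and $P_3$ gives
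\[
\frac1{n^2}\sum_{i,k}\ \sum_{j,l,j',l'}\psi_{ijj'k}\,\psi_{ill'k}\,\widetilde X_{jl}\widetilde Y_{j'l'} .
\]
Fix $i,k$, and let $\phi_{jj'}=\psi_{ijj'k}$. After averaging over the signs of $P_2$, only terms in which $j,l,j',l'$ are equal in pairs remain. We now average these over the permutation.
\begin{itemize}
\item Terms with all four indices equal contribute at most $\fro\phi^2\Lambda/n$.
\item Terms with $j=l\ne j'=l'$ contribute at most $\fro\phi^2\tr X\tr Y/(n(n-1))$.
\item The other two patterns together contribute
\[
\frac{\sum_{j\ne l}X_{jl}Y_{jl}}{n(n-1)}\sum_{j\ne l}(\phi_{jj}\phi_{ll}+\phi_{jl}\phi_{lj}).
\]
The numerator equals $\fro{AB}^2-\Lambda$, and the second sum has absolute value at most $(n-1)\fro\phi^2$. So the contribution is at most $\fro\phi^2(\fro{AB}^2+\Lambda)/n$.
\end{itemize}
Add these bounds and sum over $i,k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}]
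If $n<c\log(10/(\delta\eps))$, the cubic algorithm is fast enough. Otherwise we run the following, with $s=n$.

\begin{framed}
\noindent\textbf{Algorithm 1: Reduction for algorithms of degree $d$}
\begin{enumerate}
\item Compute $\hat\mu$ by Claim~\ref{claim:calibrate} with $\eta=\eps/10$.
\item For $r=1,\dots,R$, where $R=\lceil10^6d^2/(\delta\eps)^2\rceil$:
\begin{enumerate}
\item Sample a diagonal matrix $D$ of uniform signs. Let $A'=A(WD)^T$ and $B'=WDB$.
\item Sample Gaussian matrices $G,H$, and fix fresh coins for $\SYM$.
\item Let $C_r$ be the coefficient of $xy$ in $\SYM(G+xA',H+yB')$, found by interpolation.
\end{enumerate}
\item Return $(\hat\mu R)^{-1}\sum_rC_r$.
\end{enumerate}
\end{framed}

\paragraph{Correctness:}
Gaussian integration by parts gives $\E[\partial_g\partial_hf]=\E[gh\,f]$ for a polynomial $f$. By Claim~\ref{claim:sym}, $\E[C_r\mid D]=\mu A'B'=\mu AB$.

Let $\Psi$ be the bilinear map given by the mixed second derivative of $\ALG$ at $(P_1GP_2^T,P_2HP_3^T)$. Then
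\[
\fro{C_r}=\fro{\Psi(P_1A'P_2^T,P_2B'P_3^T)} .
\]
The map $\Psi$ is independent of $P_1,P_2,P_3,D$. By \eqref{eq:grad}, the expected sum of the squares of its coefficients is at most $d^2\sigma^2$.

Each row $o_j$ of $WD$ is a uniform sign vector divided by $\sqrt n$. For the pair $(A',B')$, the quantity $\Lambda$ is $\sum_j(o_j^TA^TAo_j)(o_j^TBB^To_j)$. By Cauchy--Schwarz and \eqref{eq:hutch}, $\E\Lambda\le3\fro A^2\fro B^2/n$. Applying Lemma~\ref{lem:twirl} to each output entry and using \eqref{eq:mu}, we get
\[
\E\fro{C_r/\mu}^2\le\frac{8d^2}{\delta^2}\,\Gamma^2,\qquad\text{where}\quad\Gamma=\fro A\fro B/\sqrt n+\fro{AB}.
\]
By Markov's inequality, $(\mu R)^{-1}\sum_rC_r$ is within $0.03\eps\Gamma$ of $AB$ with probability at least $0.99$. Replacing $\mu$ by $\hat\mu$ leaves error at most $0.1\eps\fro{AB}+0.06\eps\Gamma\le\eps\Gamma/3$. Claim~\ref{claim:boost} finishes the argument.

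\paragraph{Running time:}
Each of the $R$ iterations makes $(d+1)^2$ calls and does $O(d^2n^2+n^2\log n)$ other work. The total is $\tO(d^4T(n)/(\delta\eps)^2)$.
\end{proof}

\section{Arbitrary Algorithms}

We now prove Theorem~\ref{thm:main}. The plan is to cut $A$ and $B$ into blocks and encode each block as the difference of two exactly Gaussian matrices. We then call $\ALG$ on every pair of matching blocks.

Decoding needs exact products, so we can afford it only after summing over the inner block index. All queries in such a sum must therefore share the randomness of the encoding. An error that is a fixed function of the query could then accumulate over the sum instead of averaging out. Our first step removes such errors.

\subsection{Removing the bias}

\begin{lemma}\label{lem:lin}
For every integer $L\ge7$ there is a randomized algorithm $\LIN$, running in time $O(L^2T(s))$, such that for independent Gaussian matrices $G,H$,
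\[
\E\fro{\E[\LIN(G,H)\mid G,H]-\mu GH}^2\le4^{-L}\sigma^2
\qquad\text{and}\qquad
\E\fro{\LIN(G,H)}^2\le256L^8\sigma^2 .
\]
\end{lemma}

\begin{proof}
Let $x_l=l/(2L)$ for $-L\le l\le L$. Let $\lambda_l$ be the derivative at $0$ of the Lagrange basis polynomial for the node $x_l$. Then $\sum_l\lambda_lp(x_l)=p'(0)$ for every polynomial $p$ of degree at most $2L$. We have $\lambda_0=0$ by symmetry, and for $l\ne0$,
\[
|\lambda_l|=\frac{2L}{|l|}\cdot\frac{(L!)^2}{(L-l)!\,(L+l)!}\le2L .
\]
Hence $\sum_l|\lambda_l|\le4L^2$.

Put $m_a=\sum_l\lambda_lx_l^a$. Then $m_1=1$, and $m_a=0$ for all other $a\le2L$. For $a>2L$ we have $|m_a|\le4L^2\cdot2^{-2L-1}\le2^{-L}$. With fresh Gaussian matrices $N,N'$, define
\[
\LIN(G,H)=\sum_{l,l'}\lambda_l\lambda_{l'}\,\SYM\Big(x_lG+\sqrt{1-x_l^2}\,N,\ x_{l'}H+\sqrt{1-x_{l'}^2}\,N'\Big).
\]
Each query is a pair of independent Gaussian matrices. The triangle inequality in $L^2$ therefore gives the second bound.

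Let $f(G,H)$ be the average of $\SYM(G,H)$ over its coins, so that $\E\fro f^2\le\sigma^2$. The products $G_{i'j}H_{j'k'}$ form an orthonormal basis for Hermite degree $(1,1)$. Thus Claim~\ref{claim:sym} says that $f_{1,1}=\mu GH$. By \eqref{eq:mehler},
\[
\E[\LIN(G,H)\mid G,H]-\mu GH=\sum_{(a,b)\ne(1,1)}m_am_bf_{a,b}(G,H).
\]
The summands are orthogonal, and each coefficient has absolute value at most $2^{-L}$. This gives the first bound.
\end{proof}

The bias is exponentially small in $L$, while the variance is only polynomial in $L$. Note that the lemma concerns Gaussian inputs only.

\subsection{Flattening the blocks}

The encoding will need blocks whose operator norm is close to that of a random block at the same scale. From here on $n$ is a power of two, $s\le n/2$, and $k=n/s$.

A \emph{mixing matrix} is $O=WD'WD$, where $D,D'$ are independent diagonal matrices of uniform signs. It is orthogonal.

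\begin{claim}\label{claim:mix}
Let $M$ have $n$ rows and at most $n$ columns, and fix a set $I$ of $t$ row indices. With probability at least $1-n^{-4}$, the rows of $OM$ indexed by $I$ form a matrix of operator norm at most
\[
c\log n\cdot\big(\fro M/\sqrt n+\sqrt{t/n}\,\op M\big).
\]
\end{claim}

\begin{proof}
Let $r_j^T$ be the rows of $M$, and let $u_j\in\R^t$ be column $j$ of $W$ restricted to $I$. Then $\|u_j\|^2=t/n$ and $\sum_ju_ju_j^T$ is the identity. The rows of $WDM$ indexed by $I$ form the matrix $\sum_jD_{jj}u_jr_j^T$. Its variance parameter in Lemma~\ref{lem:tropp} is
\[
v=\max\Big\{\Big\|\sum_j\|r_j\|^2u_ju_j^T\Big\|,\ \frac tn\op M^2\Big\}.
\]
For a single row, $v\le\fro M^2/n$. So, except with probability $n^{-4}/2$, every row of $WDM$ has norm at most $\rho=O(\sqrt{\log n})\fro M/\sqrt n$.

Now apply the same calculation to $WDM$ in place of $M$, using $D'$ and the given set $I$. This time $v\le\max\{\rho^2,(t/n)\op M^2\}$, and Lemma~\ref{lem:tropp} gives the claim.
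\end{proof}

\begin{lemma}\label{lem:flat}
Assume that $s\ge4$ and that $n$ exceeds an absolute constant. Given $A,B$, one can compute in time $\tO(k^2s^w)$ matrices $A_2,B_2,C_0$ and mixing matrices $O_1,O_3$ with
\[
AB=C_0+O_1^TA_2B_2O_3,
\]
such that the following hold with probability at least $0.97$.
\begin{enumerate}
\item $\fro{A_2B_2}\le700\fro A\fro B/\sqrt s$.
\item Cut $A_2$ into blocks of size $(s/4)\times s$, and $B_2$ into blocks of size $s\times(s/4)$. Every block of $A_2$ has operator norm at most $\alpha/2$, and every block of $B_2$ at most $\beta/2$, where
\[
\alpha=c\log^2n\cdot\sqrt s\,\fro A/n,\qquad\beta=c\log^2n\cdot\sqrt s\,\fro B/n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ and $\Pi'$ be the projections of Lemma~\ref{lem:hmt} for $A$ and $B^T$. Put
\[
A_1=(I-\Pi)A,\qquad B_1=B(I-\Pi'),\qquad C_0=\Pi AB+A_1B\Pi' .
\]
Then $AB=C_0+A_1B_1$. Each projection has the form $Y(Y^TY)^{-1}Y^T$, where $Y$ has at most $2s$ independent columns. So these matrices are obtained from a constant number of operations in which one dimension is at most $2s$, in total time $O(k^2s^w)$.

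The Frobenius norms do not increase. By Markov's inequality, with probability at least $0.98$,
\[
\op{A_1}\le700\fro A/\sqrt s\qquad\text{and}\qquad\op{B_1}\le700\fro B/\sqrt s .
\]
Take independent mixing matrices $O_1,O_2,O_3$, and let $A_2=O_1A_1O_2^T$ and $B_2=O_2B_1O_3^T$. The displayed identity in the lemma and item~1 follow.

Let $M$ be a fixed group of $s/4$ rows of $O_1A_1$. By Claim~\ref{claim:mix}, $\op M=O(\log n)\fro A/\sqrt n$. Also $\fro M\le\sqrt s\op M$. Apply the claim again to $M^T$ and $O_2$. A fixed group of $s$ columns of $MO_2^T$ has operator norm
\[
O(\log n)\sqrt{s/n}\,\op M=O(\log^2n)\sqrt s\,\fro A/n .
\]
The argument for $B_2$ is symmetric. We used the claim $O(n^2)$ times, so a union bound gives item~2.
\end{proof}

\subsection{Making the blocks Gaussian}

Let $m=s/4$. Sample independent Gaussian matrices $U\in\R^{s\times m}$, $V\in\R^{m\times s}$ and $N,N'\in\R^{s\times s}$. Given $X\in\R^{m\times s}$ and $Y\in\R^{s\times m}$ of operator norm at most $1/2$, compute Cholesky factorizations
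\[
S^TS=I-X^TX,\qquad S'^TS'=I-YY^T,
\]
and define
\begin{equation}\label{eq:encode}
G^\pm(X)=\pm UX+NS,\qquad H^\pm(Y)=\pm YV+S'^TN' .
\end{equation}

\begin{claim}\label{claim:encode}
For fixed $X,Y$ and each choice of signs $a,b$, the matrices $G^a(X)$ and $H^b(Y)$ are independent Gaussian matrices. Moreover,
\[
\sum_{a,b\in\{\pm1\}}ab\,G^a(X)H^b(Y)=4\,UXYV .
\]
\end{claim}

\begin{proof}
The rows of $G^a(X)$ are independent centered normal vectors with covariance $X^TX+S^TS=I$. The same holds for the columns of $H^b(Y)$. The two matrices use disjoint randomness. The sum equals $(G^+-G^-)(H^+-H^-)=(2UX)(2YV)$.
\end{proof}

Thus a single query carries no information about its blocks, including their singular values. Yet the signal $UX$ is comparable in size to the noise $NS$, up to the logarithms lost in Lemma~\ref{lem:flat}.

\subsection{Proof of Theorem~\ref{thm:main}}

Pad $n$ to a power of two, and assume $A,B\ne0$. If $s>n/2$, exact multiplication is fast enough. If $s<c\log(2n/(\delta\eps))$, the cubic algorithm is fast enough, since $n^3\le s\cdot k^3T(s)$. In the remaining case, choose
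\[
R=\Big\lceil\frac{c\,L^8\log^8n}{(\delta\eps)^2}\Big\rceil,
\]
where $L\ge7$ is the least integer for which $4^L\ge kR$. Then $L=O(\log(n/(\delta\eps)))$.

\begin{framed}
\noindent\textbf{Algorithm 2: Reduction for arbitrary algorithms}
\begin{enumerate}
\item Compute $\hat\mu$ by Claim~\ref{claim:calibrate} with $\eta=\eps/(10^4\sqrt k)$.
\item Apply Lemma~\ref{lem:flat}. Let $X_{IJ}$ be the blocks of $A_2/\alpha$ and $Y_{JK}$ the blocks of $B_2/\beta$, where $1\le I,K\le4k$ and $1\le J\le k$.
\item Sample $U,V,N,N'$ once. Encode every block by \eqref{eq:encode}. If a factorization does not exist, return $0$.
\item For each pair $(I,K)$, using fresh randomness in every call to $\LIN$, compute
\[
Z_{IK}=\frac1{4R}\sum_{J=1}^k\ \sum_{a,b\in\{\pm1\}}\ \sum_{r=1}^Rab\,\LIN\big(G^a(X_{IJ}),H^b(Y_{JK})\big).
\]
\item Let $U^+=(U^TU)^{-1}U^T$ and $V^+=V^T(VV^T)^{-1}$. Form the matrix $\widehat C$ with blocks $(\alpha\beta/\hat\mu)\,U^+Z_{IK}V^+$.
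\item Return $C_0+O_1^T\widehat CO_3$.
\end{enumerate}
\end{framed}

Condition on an outcome of step~2 for which both items of Lemma~\ref{lem:flat} hold. Define the error before decoding by
\[
E_{IK}=Z_{IK}-\mu\,U\Big(\sum_JX_{IJ}Y_{JK}\Big)V .
\]

\begin{claim}\label{claim:block}
For each $(I,K)$ we have $\E\fro{E_{IK}}^2\le65\,kL^8\sigma^2/R$.
\end{claim}

\begin{proof}
Let $\mathcal F=(U,V,N,N')$, which determines all inputs to $\LIN$. We bound $\E[E_{IK}\mid\mathcal F]$ and the deviation from it separately. These two parts are orthogonal.

Write $\operatorname{bias}(G,H)=\E[\LIN(G,H)\mid G,H]-\mu GH$. By the identity in Claim~\ref{claim:encode},
\[
\E[E_{IK}\mid\mathcal F]=\frac14\sum_{J,a,b}ab\,\operatorname{bias}\big(G^a(X_{IJ}),H^b(Y_{JK})\big).
\]
The $4k$ terms are dependent, but each is evaluated at a pair of independent Gaussian matrices. By Lemma~\ref{lem:lin} and the triangle inequality, the second moment of this part is at most $k^24^{-L}\sigma^2\le k\sigma^2/R$.

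Given $\mathcal F$, the $4kR$ calls are independent, so their conditional variances add. By Lemma~\ref{lem:lin}, each has expected conditional variance at most $256L^8\sigma^2$. The deviation therefore has second moment at most
\[
\frac{4kR\cdot256L^8\sigma^2}{16R^2}=\frac{64kL^8\sigma^2}{R}.\qedhere
\]
\end{proof}

\paragraph{Correctness:}
There are $16k^2$ pairs $(I,K)$. By Claim~\ref{claim:block} and Markov's inequality, with probability at least $0.99$,
\[
\sum_{I,K}\fro{E_{IK}}^2=O(k^3L^8\sigma^2/R).
\]
By Lemma~\ref{lem:sv}, with probability at least $0.99$ the smallest singular values of $U$ and $V$ are at least $\sqrt s/4$. In that case $\op{U^+}\op{V^+}\le16/s$.

Let $E$ be the matrix with blocks $(\alpha\beta/\mu)U^+E_{IK}V^+$. Since $U^+U$ and $VV^+$ are identity matrices,
\[
\widehat C=(\mu/\hat\mu)(A_2B_2+E).
\]
Put $\Delta=\fro A\fro B/\sqrt n$. Using the values of $\alpha,\beta$, then \eqref{eq:mu} and $ks=n$, we get
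\[
\fro E^2=O\left(\frac{\log^8n\cdot s^2\fro A^2\fro B^2}{n^4}\cdot\frac1{s^2}\cdot\frac{k^3L^8}{R}\cdot\frac{s^3}{\delta^2}\right)
=O\left(\frac{L^8\log^8n}{\delta^2R}\right)\Delta^2 .
\]
The choice of $R$ gives $\fro E\le\eps\Delta/10$. By Lemma~\ref{lem:flat}, $\fro{A_2B_2}\le700\sqrt k\,\Delta$. Hence, if step~1 succeeds,
\[
\fro{\widehat C-A_2B_2}\le\eta\cdot700\sqrt k\,\Delta+2\fro E\le\eps\Delta/3 .
\]
The matrices $O_1,O_3$ are orthogonal, so the output has the same error. All the events used hold together with probability at least $0.94$. Claim~\ref{claim:boost} now gives an $\eps$-approximation with probability at least $1-1/n$.

\paragraph{Running time:}
Step~1 takes time $O(kT(s)/(\delta\eps)^2)$. Steps 2, 3, 5 and 6 take time $\tO(k^2s^w)$. Step~4 makes $64k^3R$ calls to $\LIN$, in total time $\tO(k^3T(s)/(\delta\eps)^2)$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:tradeoff}}

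Since $T(s)\ge s^2$, the hypothesis gives $1/\delta(s)\le\poly(s)$. For inputs of size $d$ and constant $\eps$, apply Theorem~\ref{thm:main} with $s=\Theta(d^{1/(1+w-\tau)})$. Both terms in the running time become $\tO(d^{\tau'})$. Taking $d=n$ proves the corollary when $r\ge n/400$.

Otherwise, let $d$ be a power of two with $200r\le d<400r$. Let $a_j$ be column $j$ of $A$, and $b_j$ row $j$ of $B$. Following~\cite{DKM06}, sample $d$ indices independently, with probabilities $p_j$ proportional to $\|a_j\|\|b_j\|$. (If all these products vanish, then $AB=0$.) Form $A'\in\R^{n\times d}$ and $B'\in\R^{d\times n}$ from the sampled columns and rows, each divided by $\sqrt{dp_j}$. Then
\[
\E\fro{A'B'-AB}^2\le\fro A^2\fro B^2/d,\qquad\E\fro{A'}^2\le\fro A^2,\qquad\E\fro{B'}^2\le\fro B^2 .
\]
With probability at least $0.7$, none of these three quantities exceeds ten times its bound.

Cut $A'$ and $B'$ into $d\times d$ blocks, padding with zeros. Compute a $0.1$-approximation of each of the $O(n^2/d^2)$ block products, with failure probability $n^{-3}$ by Claim~\ref{claim:boost}. The squared errors sum to at most $0.01\fro{A'}^2\fro{B'}^2/d$. So with probability at least $2/3$, the total error is at most
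\[
(1+\sqrt{10})\,\fro A\fro B/\sqrt d\le\fro A\fro B/(3\sqrt r).
\]
One more use of Claim~\ref{claim:boost} gives \eqref{eq:sketch}, in time $\tO(n^2d^{\tau'-2})$. \qed

\section{Algorithms that Only Guess Signs}

To prove Theorem~\ref{thm:sign}, we convert a sign predictor into an algorithm with positive correlation. We place the real input in a small part of the inner dimension, and fill the rest with a fixed background whose product we know. A guess is then weighted according to how close the background entry is to zero.

The weight is the function
\[
\varphi(x)=\int_0^\infty e^{-|x|t-t^2/2}\,dt .
\]
It satisfies $0<\varphi<2$. For $x\ne0$, differentiating under the integral shows that $|\varphi'(x)|\le1$ and $|\varphi''(x)|\le2$. Since $\int_0^\infty(|x|+t)e^{-|x|t-t^2/2}dt=1$, we also have Stein's equation
\begin{equation}\label{eq:stein}
x\varphi(x)-\varphi'(x)=\sgn x .
\end{equation}
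It holds at $x=0$ under the conventions $\varphi'(0)=\sgn0=0$.

Let $q$ be a power of two with $2\le q\le s$, and split the inner indices into $q$ equal groups. For an entry $(i,k)$, let $z_l$ be $s^{-1/2}\sum_jG_{ij}H_{jk}$, where $j$ ranges over group $l$. Put $x=\sum_lz_l=(GH)_{ik}/\sqrt s$.

\begin{lemma}\label{lem:stein}
For both input distributions in Theorem~\ref{thm:sign},
\[
\E\Big|\sum_{l=1}^qz_l\,\varphi(x-z_l)-\sgn x\Big|\le c/\sqrt q .
\]
\end{lemma}

\begin{proof}
The $z_l$ are independent, with $\E z_l^2=1/q$ and $\E z_l^4\le9/q^2$. In particular, $\E|z_l|^3\le6q^{-3/2}$.

The quantity $|\varphi(x-z)-\varphi(x)+z\varphi'(x)|$ is at most $z^2$ if $|z|<|x|$, and at most $2|z|$ always. Together with \eqref{eq:stein}, this gives
\[
\Big|\sum_lz_l\varphi(x-z_l)-\sgn x\Big|\le\Big|1-\sum_lz_l^2\Big|+\sum_l|z_l|^3+2\sum_lz_l^2\,\mathbf 1_{|x|\le|z_l|}.
\]
The first two terms have expectations at most $3/\sqrt q$ and $6/\sqrt q$.

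For the third, $|x|\le|z_l|$ implies $|x-z_l|\le2|z_l|$. The variable $x-z_l$ is independent of $z_l$. It is $s^{-1/2}$ times a sum of at least $s/2$ independent, identically distributed terms with mean zero, variance one and bounded third moment. The Berry--Esseen theorem gives $\Pr[|x-z_l|\le t]=O(t+s^{-1/2})$. So the third term has expectation $O\big(\sum_l(\E|z_l|^3+s^{-1/2}/q)\big)=O(1/\sqrt q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Choose a power of two $q=\Theta(1/\delta^2)$ so that the bound in Lemma~\ref{lem:stein} is at most $\delta$. If $q>s$, the cubic algorithm runs within the claimed time, so assume $q\le s$.

Let $y=\ALG(G,H)_{ik}$ for a uniform entry $(i,k)$. The hypothesis gives $\E[y\sgn x]\ge2\delta$. By Lemma~\ref{lem:stein}, a uniform group $l$ satisfies
\[
\E[y\,z_l\,\varphi(x-z_l)]\ge\delta/q .
\]
The function $\varphi$ is $1$-Lipschitz and at most $1/|x|$. So we can tabulate, in time $\poly(1/\delta)$, a step function $\widetilde\varphi$ with $|\widetilde\varphi|\le2$ and $|\widetilde\varphi-\varphi|\le\delta/(2q)$. With $\widetilde\varphi$ in place of $\varphi$, the expectation above is at least $\delta/(2q)$.

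\paragraph{Choosing a background:}
A \emph{background} $\mathcal B$ consists of $l$, together with the columns of $G$ and rows of $H$ outside group $l$. It determines $x-z_l$ for every entry. Hence it determines an $s\times s$ matrix $\Phi$ with entries $\widetilde\varphi(x-z_l)$, which we can compute with one exact product. Let
\[
\kappa(\mathcal B)=\E[y\,z_l\,\widetilde\varphi(x-z_l)\mid\mathcal B].
\]
We have $|\kappa|\le2$ and $\E\kappa\ge\delta/(2q)$. Therefore $\kappa\ge\delta/(4q)$ with probability at least $\delta/(8q)$.

Sample $O((q/\delta)\log n)$ backgrounds. Estimate each value of $\kappa$ to within $\delta/(16q)$ by a median of means. This takes $\poly(1/\delta)\log n$ calls per background, because the sampled variable has second moment at most $4$. With probability at least $1-1/(2n)$, the background with the largest estimate has $\kappa\ge\delta/(8q)$. Fix it, along with its matrix $\Phi$.

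\paragraph{A correlated algorithm:}
Given $s\times s$ inputs $G,H$, split their inner dimension into $q$ pieces $(G^{(t)},H^{(t)})$. For each $t$, insert this piece into position $l$ of the background and call $\ALG$. Multiply the answer entrywise by $\Phi$ to get $F_t$. Output $F=\sum_tF_t$.

This takes time $O(qT(s))$, and $\fro F\le2qs$. For $t'\ne t$, the product $G^{(t')}H^{(t')}$ has mean zero and is independent of $F_t$. Hence
\[
\E\ip{F,GH}=\sum_t\E\ip{F_t,G^{(t)}H^{(t)}}=q\,s^{5/2}\kappa .
\]
So $F$ has correlation at least $\kappa/2=\Omega(\delta^3)$. In the $\pm1$ case, we run $F$ on the signs of Gaussian inputs, which multiplies the correlation by $2/\pi$. Now apply Theorem~\ref{thm:main} to $F$, with failure probability $1/(2n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Theorems~\ref{thm:main} and~\ref{thm:sign}, with the block size used for Corollary~\ref{cor:tradeoff}, show that (a) and (b) each give (c).

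Conversely, run an algorithm for (c) on Gaussian inputs, and project its output onto the Frobenius ball of radius $9n^{3/2}$. By Lemma~\ref{lem:sv}, this ball contains $GH$ except with exponentially small probability. The mean squared error is then at most $(0.01+o(1))n^3$, which gives (a).

For (b), under either distribution, the central limit theorem shows that an entry of $GH$ exceeds $\sqrt n/2$ in absolute value with probability more than $0.61$ for large $n$. In expectation, a $0.1$-approximation errs by $\sqrt n/2$ or more on at most a $0.04+o(1)$ fraction of the entries. So its signs are right on more than $55\%$ of the entries.
\end{proof}

\end{document}
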